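\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Conformal capacity and the Ricci tensor]{Conformal capacity and
symmetric functions of the eigenvalues of the Ricci tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gursky and Viaclovsky on the existence
and compactness of conformal metrics with prescribed $\sigma_k$-curvature,
$k>n/2$, and of its extension to other symmetric functions. In place of an
asymptotic analysis of the blow-up limit, we estimate one conformally invariant
integral in two different metrics.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M^n,g)$ is a smooth, closed, connected Riemannian manifold with
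$n\ge3$. Its Ricci tensor $Ric$ and scalar curvature $R$ determine the
\emph{Schouten tensor}
\begin{align*}
A=\frac1{n-2}\Big(Ric-\frac{R}{2(n-1)}\,g\Big).
\end{align*}
The Schouten and Ricci tensors of a conformal metric $g_u=e^{-2u}g$ are
\begin{align}
A_u&=A+\nabla^2u+du\otimes du-\tfrac12|\nabla u|^2g, \label{Au}\\
Ric(g_u)&=(n-2)A_u+\sigma_1(A_u)g. \label{Ricu}
\end{align}
Here $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues.
Eigenvalues, norms, derivatives and distances refer to $g$ unless another metric
is indicated. The problem of prescribing $\sigma_k$-curvature, introduced by
Viaclovsky \cite{Via00}, is to solve
\begin{align}\label{sigmak}
\sigma_k^{1/k}(A_u)=f(x)e^{-2u}.
\end{align}
Write $\Gamma_k^+$ for the component of $\{\sigma_k>0\}\subset\mathbf{R}^n$
which contains $(1,\dots,1)$, and call $g_u$ \emph{$k$-admissible} if the
eigenvalues of $A_u$ lie in $\Gamma_k^+$ everywhere. Our purpose is to give a
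simpler proof of the following result.

\begin{theorem}[Gursky--Viaclovsky \cite{GV07}]\label{Main}
Suppose that $g$ is $k$-admissible for some $k>n/2$, and that $(M^n,g)$ is not
conformally equivalent to the round sphere. Then for every positive
$f\in C^\infty(M)$ the set of smooth solutions of \eqref{sigmak} is non-empty,
and it is compact in $C^m(M)$ for every $m\ge0$.
\end{theorem}

The hypothesis $k>n/2$ gives $k$-admissible metrics the property
\begin{align}\label{pinch}
A_u+\mu\,\sigma_1(A_u)g\ge0,\qquad\text{with a fixed }\ 0\le\mu<\frac1{n-2}.
\end{align}
Taking the trace shows that $\sigma_1(A_u)\ge0$, and then \eqref{Ricu} gives
$Ric(g_u)\ge0$. The difficulty of Theorem \ref{Main} lies in the following
Harnack inequality, first obtained by Trudinger and Wang \cite{TW09}. We prove
it by a new argument.

\begin{theorem}\label{Harnack}
If $(M^n,g)$ is not conformally equivalent to the round sphere, there is a
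constant $C=C(g,\mu)$ such that $\max u-\min u\le C$ for all
$u\in C^\infty(M)$ satisfying \eqref{pinch}.
\end{theorem}

\subsection{Prior results}

The strategy of \cite{GV07}, which we retain, is to show by volume comparison
that a divergent sequence of metrics has Euclidean space as a limit. This
requires two things: the limit must have Euclidean volume growth, and it must be
smooth enough for the equality case of Bishop's theorem to apply.

Gursky and Viaclovsky construct a $C^{1,1}$ limit with finitely many singular
points, using the local estimates of \cite{GW03} and \cite{Che05}. They prove
that $u=2\log r+O(1)$ at these points and identify the tangent cone at infinity.
Smoothness comes from a weak Bochner formula.

The shortest earlier proof known to us is that of Trudinger and Wang
\cite{TW09}. Starting from a H\"older estimate, they obtain
$u=2\log r+C+o(1)$ from differential inequalities for a radial envelope and a
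second blow-up, and they show that the singular points are isolated. For
smoothness they solve fully nonlinear Dirichlet problems on small balls, apply
interior second derivative estimates, and expand the volume of small balls in
the resulting $C^{1,1}$ metric.

Li and Nguyen \cite{LN14} cover the case $k=n/2$ as well, which we do not
consider. They use local estimates and Liouville theorems to find the same
asymptotics. In \cite{LN23} they develop volume comparison, with rigidity, for
continuous metrics conformal to smooth ones. The recent approach of Lai
\cite{Lai26} for constant $f$ relies on the compactness theorem of \cite{TW09}.

\subsection{Outline of proof}

Suppose the Harnack inequality fails. An explicit barrier yields a continuous
limit metric $\hat g$ on the complement of a non-empty closed set $\Sigma$. It
also shows that the distance $\rho$ from a base point in the metric $\hat g$
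grows at least like $d(\cdot,\Sigma)^{-\theta}$, for every $\theta<1$. This
one-sided bound is the only information we need near $\Sigma$.

We then consider the conformally invariant integral $\int|\nabla\psi|^n$, where
$\psi$ is a truncation of $\log(1+\rho)$. Computed with $\hat g$, it measures the
asymptotic volume ratio $\Theta$. Computed with $g$, it receives a definite
contribution from each point of $\Sigma$. The outcome is
\begin{align*}
1\le\#\Sigma\le\Theta\le1.
\end{align*}
Equality makes $\log\rho$ an $n$-harmonic function for $\hat g$, and hence for
the smooth metric $g$. So $\rho$ is smooth away from the base point, and so is
$\hat g=|\nabla\rho|^2g$. We need no asymptotic expansion, second blow-up,
Dirichlet problem or Liouville theorem, and no derivative estimates along the
divergent sequence.

Several ingredients are borrowed. H\"older estimates like Lemma \ref{holder},
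and the growth bounds they imply, appear in \cite{GV07,GV06,TW09}. The idea of
gaining regularity from the conformal invariance of the $n$-Laplacian is used by
Li and Nguyen \cite{LN23}, who apply it to an isometry onto the model space; see
also \cite{LS14}. Here it is applied directly to the distance function. The
lower bound for $\int|\nabla\psi|^n$ is the classical length--area estimate for
the capacity of a ring. Conformal capacity was related to volume growth by
Zorich and Kesel'man \cite{ZK96}, and $n$-potential theory is applied to
conformally flat ends in \cite{MQ18,Ma26}. The passage from Theorem
\ref{Harnack} to existence is a variant of the one in \cite{TW09}, and the $C^2$
estimate it requires is a global form of Chen's computation \cite{Che05}. What
we believe to be new is the use of $\log\rho$ in Section \ref{final} to determine
the singular set, the volume growth and the regularity together.

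\subsection{Other symmetric functions}

Let $\Gamma\supset\Gamma_n^+$ be an open, convex, symmetric cone in
$\mathbf{R}^n$. As in \cite{GV07}, consider
$F\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ with these properties:
\begin{enumerate}
\item[(i)] $F$ is concave, symmetric and $1$-homogeneous;
\item[(ii)] $F$ is positive on $\Gamma$ and vanishes on $\partial\Gamma$;
\item[(iii)] $\partial F/\partial\lambda_i>0$ on $\Gamma$ for all $i$;
\item[(iv)] for some $\mu<1/(n-2)$, we have
$\lambda_i+\mu\sigma_1(\lambda)\ge0$ on $\Gamma$ for all $i$.
\end{enumerate}
Necessarily $\mu\ge0$, because $(1,0,\dots,0)\in\overline\Gamma$. The constant
$\delta>0$ of \cite{GV07} is given by $2\delta=1-(n-2)\mu$. We call $u$, or
$g_u$, \emph{admissible} if the eigenvalues of $A_u$ lie in $\Gamma$ everywhere.
Admissible functions satisfy \eqref{pinch}.

\begin{theorem}[Gursky--Viaclovsky \cite{GV07}]\label{Main2}
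Suppose that {\rm(i)--(iv)} hold, that $g$ is admissible, and that $(M^n,g)$ is
not conformally equivalent to the round sphere. Then for every positive
$f\in C^\infty(M)$ the set of smooth admissible solutions of
\begin{align}\label{Feq}
F(A_u)=f(x)e^{-2u}
\end{align}
is non-empty, and it is compact in $C^m(M)$ for every $m\ge0$.
\end{theorem}

This contains Theorem \ref{Main}. Indeed, $(\sigma_k^{1/k},\Gamma_k^+)$
satisfies (i)--(iii) by \cite{CNS85}. For $k>n/2$ it satisfies (iv) with
$\mu=\frac{n-k}{n(k-1)}$ by \cite{GVW03}. Moreover, every solution of
\eqref{sigmak} is $k$-admissible. At a minimum of $u$ we have $A_u\ge A$, so the
eigenvalues lie in $\Gamma_k^+$ there, and they cannot leave this component of
$\{\sigma_k>0\}$ because $M$ is connected.

\subsection{Results used without proof}

Besides these algebraic facts and linear elliptic theory, we use the following
classical theorems. We write $\omega_n$ for the volume of the unit ball in
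$\mathbf{R}^n$.

\begin{enumerate}
\item[(A)] \emph{Comparison} \cite{Cha93,Pet98}. On a smooth complete manifold
with $Ric\ge0$, the distance $\rho$ from a point $x_0$ satisfies
$\Delta\rho\le(n-1)/\rho$ weakly away from $x_0$. The ratio
$Vol\{\rho<t\}/(\omega_nt^n)$ is non-increasing and at most $1$. If it is
identically $1$, the manifold is isometric to $\mathbf{R}^n$.
\item[(B)] \emph{Regularity of $n$-harmonic functions} \cite{Tol84}. For a
smooth metric, a locally Lipschitz weak solution of
$\operatorname{div}(|\nabla h|^{n-2}\nabla h)=0$ is locally $C^{1,\beta}$ for
some $\beta>0$. By Schauder theory it is then smooth where $\nabla h\neq0$.
\item[(C)] \emph{Kuiper's theorem} \cite{Kui49}. A closed, simply connected,
locally conformally flat manifold is conformally equivalent to the round sphere.
\item[(D)] \emph{The Evans--Krylov theorem} \cite[Section 17.4]{GT83}. For $C^4$
solutions of a uniformly elliptic equation with $C^2$ data which is concave in
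the Hessian, a $C^2$ bound implies an interior $C^{2,\beta}$ bound for some
$\beta>0$.
\item[(E)] \emph{The Leray--Schauder theorem} \cite[Theorem 11.6]{GT83}. Let $X$
be a Banach space, and let $\Phi:X\times[0,1]\to X$ be continuous and compact,
with $\Phi(\cdot,0)=0$. If the fixed points of the maps $\Phi(\cdot,t)$ are
bounded uniformly in $t$, then $\Phi(\cdot,1)$ has a fixed point.
\end{enumerate}

\section{The deformation}

We first deduce Theorem \ref{Main2} from Theorem \ref{Harnack} and the following
estimate, which is proved in Section \ref{estimates}. Fix $\alpha\in(0,1)$.

\begin{proposition}\label{higher}
Let $m\ge2$, $h\in C^{m,\alpha}(M)$ and $|b|\le2$. If $u\in C^4(M)$ is an
admissible solution of $F(A_u)=e^{h+bu}$, then $\|u\|_{C^{m+2,\alpha}}$ is
bounded in terms of $g,F,m,\alpha$ and upper bounds for $\|u\|_{C^0}$ and
$\|h\|_{C^{m,\alpha}}$.
\end{proposition}

We will repeatedly use the following consequence of \eqref{Au}:
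\begin{align}\label{touch}
A_u\le A_\phi\quad\text{at any local maximum of }u-\phi.
\end{align}
Put $f_0=F(A)>0$. By \eqref{touch} and (iii), an admissible $u$ satisfies
\begin{align}\label{maxmin}
F(A_u)\le f_0\ \text{ at its maxima},\qquad
F(A_u)\ge f_0\ \text{ at its minima}.
\end{align}

\begin{lemma}\label{solop}
For each $h\in C^{2,\alpha}(M)$ the equation $F(A_u)=f_0e^{h+u}$ has a unique
admissible solution $u=S(h)\in C^{4,\alpha}(M)$. The map
$S:C^{2,\alpha}\to C^{2,\alpha}$ is continuous and compact, and $S(0)=0$.
\end{lemma}

\begin{proof}
If $u_1,u_2$ are solutions, \eqref{touch} gives $u_1\le u_2$ at a maximum of
$u_1-u_2$, hence everywhere. This proves uniqueness. For existence, replace $h$
by $th$, $0\le t\le1$. At $t=0$ the solution is $u=0$. The linearized operator
is elliptic with negative zeroth order coefficient, so it is an isomorphism
$C^{4,\alpha}\to C^{2,\alpha}$, and the set of solvable $t$ is open. By
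\eqref{maxmin} we have $|u|\le\max|h|$, so Proposition \ref{higher} bounds $u$
in $C^{4,\alpha}$. Limits of solutions are admissible by (ii), so the set of
solvable $t$ is also closed. The same bound shows that $S$ is compact, and the
implicit function theorem shows that it is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Let $X\subset C^{2,\alpha}(M)$ be the subspace of functions of mean zero, and
let $P:C^{2,\alpha}\to X$ subtract the mean. Define
\begin{align*}
\Phi(w,t)=PS\big(t\log(f/f_0)-3tw\big).
\end{align*}
This map is continuous and compact, and $\Phi(\cdot,0)=0$. If $w=\Phi(w,t)$,
then $w\in C^{4,\alpha}$ is admissible, and for some constant $c$
\begin{align*}
F(A_w)=f_0^{1-t}f^t\,e^{c+(1-3t)w}.
\end{align*}
By Proposition \ref{higher}, $w$ is smooth. Since its mean is zero, Theorem
\ref{Harnack} bounds $|w|$. Then \eqref{maxmin} bounds $|c|$, and Proposition
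\ref{higher} bounds $w$ in $X$, all uniformly in $t$. By (E) there is a fixed
point $w$ with $t=1$, and $u=w-c/2$ solves \eqref{Feq}.

For any admissible solution of \eqref{Feq}, \eqref{maxmin} gives $\max u\ge-C$
and $\min u\le C$. Theorem \ref{Harnack} therefore bounds $|u|$, and Proposition
\ref{higher} bounds all derivatives. Since limits of solutions are admissible by
(ii), the solution set is compact in every $C^m$.
\end{proof}

\section{A priori estimates}\label{estimates}

\subsection{Derivative estimates}

\begin{proof}[Proof of Proposition \ref{higher}]
Regard $F$ as a concave function of symmetric matrices. In an orthonormal frame,
let $(F^{ij})>0$ be its derivative at $A_u$, and put $\mathcal F=\sum F^{ii}$.
Concavity and homogeneity give $\mathcal F\ge F(1,\dots,1)>0$. Set
\begin{align*}
\mathcal L\varphi=F^{ij}\varphi_{ij}+2F^{ij}u_i\varphi_j-\mathcal F u_l\varphi_l,
\qquad Q=1+|\nabla u|^2+|\nabla^2u|.
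\end{align*}
Differentiate the equation in the direction $2\nabla u$. Separately, apply
$\Delta$ to the equation and discard the term containing the second derivatives
of $F$, which is non-positive. In both cases the terms coming from $A$, from
$e^{h+bu}$, and from commuting derivatives are $O(\mathcal FQ)$. We obtain
\begin{align*}
\mathcal L|\nabla u|^2&\ge 2F^{ij}u_{il}u_{jl}-C\mathcal FQ,\\
\mathcal L\Delta u&\ge-2F^{ij}u_{il}u_{jl}+\mathcal F|\nabla^2u|^2-C\mathcal FQ.
\end{align*}
Thus $|\nabla^2u|^2\le CQ$ at a maximum of $H=\Delta u+|\nabla u|^2$. On all of
$M$ we have
\begin{align}\label{trace}
0\le\sigma_1(A_u)=\sigma_1(A)+\Delta u-\tfrac{n-2}2|\nabla u|^2
=\sigma_1(A)+H-\tfrac n2|\nabla u|^2.
\end{align}
The middle expression shows that $Q\le C(1+|\nabla^2u|)$. So $Q$ is bounded at
the maximum of $H$, and $H\le C$ on $M$. The last expression in \eqref{trace}
now bounds $|\nabla u|$ and $\sigma_1(A_u)$. By (iv) the eigenvalues of $A_u$
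are bounded, and hence so is $\|u\|_{C^2}$.

Since $F(A_u)$ has a positive lower bound, (ii) confines these eigenvalues to a
fixed compact subset of $\Gamma$. The equation is therefore uniformly elliptic,
and the result follows from (D) and the Schauder estimates.
\end{proof}

\subsection{A H\"older estimate}

The rest of the paper proves Theorem \ref{Harnack}; the equation plays no
further role. Recall that $2\delta=1-(n-2)\mu$, and put
$\gamma=\delta/(1+\mu)\in(0,\frac12]$.

\begin{lemma}\label{holder}
For each $a\in(1,2)$ there is a constant $C=C(g,\mu,a)$ such that every smooth
$u\le0$ satisfying \eqref{pinch} obeys
\begin{align*}
\big|e^{\gamma u(x)/a}-e^{\gamma u(y)/a}\big|\le C\,d(x,y)^\gamma
\qquad\text{for all }x,y\in M.
\end{align*}
\end{lemma}

\begin{proof}
Fix $y$, let $r=d(\cdot,y)$, and let $r_0$ be less than half the injectivity
radius. For $0<c\le1$ define
\begin{align*}
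\phi=\frac a\gamma\log\big(c+(r/r_0)^\gamma\big),\qquad
s=\frac{(r/r_0)^\gamma}{c+(r/r_0)^\gamma}.
\end{align*}
On $\{0<r<r_0\}$ we have $r\partial_r\phi=as$, $r\partial_rs=\gamma s(1-s)$ and
$\frac12(r/r_0)^2\le s<1$. Since $\nabla^2r=r^{-1}(g-dr^2)+O(r)$, formula
\eqref{Au} gives
\begin{align*}
A_\phi=\frac{as}{r^2}\Big[\gamma(1-s)\,dr^2
+\Big(1-\frac{as}2\Big)(g-2\,dr^2)\Big]+O(1),
\end{align*}
with an error bounded in terms of $g$ alone. Consequently
\begin{align*}
A_\phi(\partial_r,\partial_r)+\mu\sigma_1(A_\phi)
&=\frac{as}{r^2}\big[(1+\mu)\gamma(1-s)-\delta(2-as)\big]+O(1)\\
&=-\frac{\delta as}{r^2}\big[1-(a-1)s\big]+O(1)\\
&\le-\frac{\delta(2-a)}{2r_0^2}+O(1).
\end{align*}
Choose $r_0=r_0(g,\mu,a)$ so small that this is negative. By \eqref{pinch} and
\eqref{touch}, $u-\phi$ then has no local maximum in $\{0<r<r_0\}$, whatever the
value of $c\in(0,1]$.

Now take $c=\max_M\big(e^{\gamma u/a}-(r/r_0)^\gamma\big)$. Since $u\le0$, we
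have $0<c\le1$, and the maximum is attained at a point where $r<r_0$. That point
is a maximum of $u-\phi$, so it must be $y$. Hence
$e^{\gamma u/a}\le e^{\gamma u(y)/a}+(r/r_0)^\gamma$ on $M$. As $y$ was
arbitrary, the lemma follows.
\end{proof}

\section{The blow-up}

Assume from now on that there are smooth functions $u_i$ satisfying
\eqref{pinch} whose oscillations tend to infinity. We must show that $(M,g)$ is
conformally equivalent to the round sphere. Adding constants does not change
$A_{u_i}$, so we may suppose that $\max u_i=0$. Write $g_i=e^{-2u_i}g$, and
recall that $Ric(g_i)\ge0$.

\subsection{The limiting metric}

By Lemma \ref{holder} and the Arzel\`a--Ascoli theorem, a subsequence of
$e^{u_i}$ converges uniformly on $M$ to a continuous function $v$ with
$\max v=1$ and $\min v=0$. Let $\Omega$ be a component of $\{v>0\}$, and put
\begin{align*}
\Sigma=M\setminus\Omega\neq\emptyset,\qquad \tau=d(\cdot,\Sigma),\qquad
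\hat g=v^{-2}g\ \text{ on }\Omega.
\end{align*}
Then $g_i\to\hat g$ uniformly on compact subsets of $\Omega$. A point of
$\Sigma$ nearest to a given $x\in\Omega$ lies on $\partial\Omega$, where $v=0$.
Passing to the limit in Lemma \ref{holder} with $a=1+\theta$, we therefore get
\begin{align}\label{decay}
v\le C(\theta)\,\tau^{1+\theta}\quad\text{on }\Omega,
\qquad\text{for every }\theta\in(0,1).
\end{align}

\subsection{The distance function}

Fix any $x_0\in\Omega$. For $x\in\Omega$ let $\rho(x)$ be the infimum of the
$\hat g$-lengths of paths in $\Omega$ from $x_0$ to $x$. This function is
locally Lipschitz on $\Omega$, and we set $\rho=\infty$ on $\Sigma$. Let
$\rho_i$ be the distance from $x_0$ in $(M,g_i)$.

\begin{lemma}\label{dist}
The function $\rho$ has the following properties.
\begin{enumerate}
\item[(a)] For each $\theta\in(0,1)$ there is a constant $C_\theta$ with
$\tau^{-\theta}\le C_\theta(1+\rho)$ on $\Omega$. In particular, for finite $T$
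the set $\{\rho\le T\}$ is a compact subset of $\Omega$.
\item[(b)] $|\nabla\rho|=1/v$, that is $|d\rho|_{\hat g}=1$, almost everywhere
in $\Omega$.
\item[(c)] For each $T>0$, $\min(\rho_i,T)\to\min(\rho,T)$ uniformly on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Along a path in $\Omega$ parametrized by $g$-arclength, \eqref{decay} gives
$|(\tau^{-\theta})'|\le\theta\tau^{-1-\theta}\le C/v$ almost everywhere.
Integrating, we find $\tau^{-\theta}\le\tau(x_0)^{-\theta}+C\rho$.

(b) Let $x\ne x_0$ be a point of $\Omega$ at which $\rho$ is differentiable. By
continuity of $v$, we have $|\rho-\rho(x)|\le(1+o(1))\epsilon/v(x)$ on the sphere
$\partial B(x,\epsilon)$ as $\epsilon\to0$. Every path from $x_0$ to $x$ crosses
this sphere, so also
\begin{align*}
\rho(x)\ge\min_{\partial B(x,\epsilon)}\rho+(1-o(1))\,\epsilon/v(x).
\end{align*}
Together these inequalities give $|\nabla\rho|(x)=1/v(x)$.

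(c) On the compact set $K=\{\rho\le T\}$, lengths for $g_i$ and $\hat g$ differ
by a factor at most $\kappa_i$, where $1\le\kappa_i\to1$. If $\rho(x)<T$, nearly
minimizing paths for $\hat g$ from $x_0$ to $x$ stay in $K$. On the other hand,
a path in $M$ starting at $x_0$ either stays in $K$, or has an initial arc in
$K$ of $\hat g$-length at least $T$. Hence
\[
\kappa_i^{-1}\min(\rho,T)\le\min(\rho_i,T)\le\kappa_i\min(\rho,T).\qedhere
\]
\end{proof}

Let $V(t)=Vol_{\hat g}\{\rho<t\}$. For Lipschitz functions $\varphi$ with
compact support in $\Omega\setminus\{x_0\}$, define
\begin{align}\label{Idef}
\begin{split}
I(\varphi)&=\int\rho^{1-n}\langle d\rho,d\varphi\rangle_{\hat g}\,dvol_{\hat g}\\
&=\int\rho^{1-n}v^{2-n}\langle\nabla\rho,\nabla\varphi\rangle\,dvol_g.
\end{split}
\end{align}

\begin{lemma}\label{compare}
The ratio $V(t)/(\omega_nt^n)$ is non-increasing and at most $1$. Moreover,
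$I(\varphi)\ge0$ whenever $\varphi\ge0$.
\end{lemma}

\begin{proof}
The gradient of a Lipschitz function vanishes almost everywhere on each level
set, so $\{\rho=t\}$ is a null set by Lemma \ref{dist}(b). By (a), (c) and
dominated convergence, $Vol_{g_i}\{\rho_i<t\}\to V(t)$. The first assertion thus
follows from (A) applied to $g_i$.

Testing $\Delta_{g_i}\rho_i\le(n-1)/\rho_i$ against $\rho_i^{1-n}\varphi$ gives
\begin{align*}
\int\rho_i^{1-n}e^{(2-n)u_i}\langle\nabla\rho_i,\nabla\varphi\rangle\,dvol_g\ge0.
\end{align*}
Near the support of $\varphi$, the coefficient $\rho_i^{1-n}e^{(2-n)u_i}$
converges uniformly to $\rho^{1-n}v^{2-n}$. The gradients $\nabla\rho_i$ are
uniformly bounded there, so by (c) they converge weakly in $L^2$ to
$\nabla\rho$. In the limit we get $I(\varphi)\ge0$.
\end{proof}

\section{Volume growth and completion of proof}\label{final}

\subsection{Analysis of the singular set}

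By Lemma \ref{compare}, the limit
\begin{align*}
\Theta=\lim_{t\to\infty}\frac{V(t)}{\omega_nt^n}
\end{align*}
exists and lies in $[0,1]$. The next proposition is the main step of the proof.

\begin{proposition}\label{capacity}
The set $\Sigma$ is a single point, and $V(t)=\omega_nt^n$ for all $t>0$.
\end{proposition}

\begin{proof}
For large $N$ let
\begin{align*}
\psi_N=\min\{\log(1+\rho),N\},\qquad T=e^N-1.
\end{align*}
By Lemma \ref{dist}(a), $\psi_N=N$ near $\Sigma$, so $\psi_N$ is Lipschitz on
$M$. The integral of $|\nabla\psi_N|^n$ is conformally invariant. Computing it
in the metric $\hat g$ with Lemma \ref{dist}(b), we find, as $N\to\infty$,
\begin{align}\label{energy}
\begin{split}
\int_M|\nabla\psi_N|^n\,dvol_g&=\int_0^T\frac{dV(t)}{(1+t)^n}\\
&=\frac{V(T)}{(1+T)^n}+n\int_0^T\frac{V(t)\,dt}{(1+t)^{n+1}}\\
&=\big(n\omega_n\Theta+o(1)\big)N.
\end{split}
\end{align}

The functions $\psi_N/N$ converge pointwise and boundedly to the characteristic
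function of $\Sigma$. By \eqref{energy} their gradients tend to zero in $L^n$.
The characteristic function therefore has zero distributional gradient, and is
constant almost everywhere on $M$. It vanishes on $\Omega$, so $\Sigma$ has
measure zero.

Let $p_1,\dots,p_\nu$ be any distinct points of $\Sigma$, and fix
$\theta\in(0,1)$. Use geodesic polar coordinates $(r,\xi)$, $\xi\in S^{n-1}$,
for $g$ around each $p_j$. Choose $r_0$ so small that the balls
$B_j=B(p_j,r_0)$ are disjoint and $dvol_g\ge\theta\,r^{n-1}dr\,d\xi$ on them. By
Fubini's theorem we may also require that almost every point of each sphere
$\partial B_j$ lies in $\Omega$.

By Lemma \ref{dist}(a), $\psi_N=N$ wherever
$r\le\epsilon_N=(C_\theta e^N)^{-1/\theta}$. Note that
\begin{align*}
\log(r_0/\epsilon_N)=N/\theta+O(1).
\end{align*}
For almost every $\xi$, H\"older's inequality along the radius gives
\begin{align*}
\big(N-\psi_N(r_0,\xi)\big)^n
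&\le\Big(\int_{\epsilon_N}^{r_0}|\nabla\psi_N|\,dr\Big)^n\\
&\le\Big(\log\frac{r_0}{\epsilon_N}\Big)^{n-1}
\int_{\epsilon_N}^{r_0}|\nabla\psi_N|^n\,r^{n-1}dr.
\end{align*}
Since $\psi_N(r_0,\xi)/N\to0$ boundedly for almost every $\xi$, the integral of
the left side over $S^{n-1}$ is $(n\omega_n+o(1))N^n$. Hence
\begin{align*}
\int_{B_j}|\nabla\psi_N|^n\,dvol_g\ge\big(n\omega_n\theta^n+o(1)\big)N.
\end{align*}
Summing over $j$ and comparing with \eqref{energy}, we get
$\nu\theta^n\le\Theta$. Letting $\theta\to1$ gives $\nu\le\Theta\le1$. As
$\Sigma$ is non-empty, it consists of exactly one point, and $\Theta=1$. The
ratio in Lemma \ref{compare} is then identically $1$.
\end{proof}

\subsection{Completion of proof}

\begin{proposition}\label{smooth}
The function $v$ is smooth on $\Omega$.
\end{proposition}

\begin{proof}
If $\eta\in C_c^\infty(0,\infty)$, then $\eta(\rho)$ has compact support in
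$\Omega\setminus\{x_0\}$. By Lemma \ref{dist}(b) and Proposition \ref{capacity},
\begin{align*}
I(\eta(\rho))=\int_0^\infty t^{1-n}\eta'(t)\,dV(t)
=n\omega_n\int_0^\infty\eta'(t)\,dt=0.
\end{align*}
Given $\varphi\in C_c^\infty(\Omega\setminus\{x_0\})$, choose such an $\eta$
with $\eta(\rho)\ge|\varphi|$. Lemma \ref{compare}, applied to
$\eta(\rho)\pm\varphi$, shows that $I(\varphi)=0$.

The function $h=\log\rho$ satisfies $|\nabla h|=1/(v\rho)$ almost everywhere, so
\begin{align*}
|\nabla h|^{n-2}\nabla h=\rho^{1-n}v^{2-n}\nabla\rho.
\end{align*}
In view of \eqref{Idef}, $h$ is a weak solution of
$\operatorname{div}(|\nabla h|^{n-2}\nabla h)=0$ on $\Omega\setminus\{x_0\}$,
with respect to the smooth metric $g$. By (B), $h$ is $C^1$. By continuity,
$|\nabla h|=1/(v\rho)>0$ at every point, so (B) shows that $h$ is smooth. Thus
$v=e^{-h}/|\nabla h|$ is smooth on $\Omega\setminus\{x_0\}$. Since
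$x_0\in\Omega$ was arbitrary, $v$ is smooth on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Harnack}]
The metric $\hat g$ is smooth by Proposition \ref{smooth} and complete by Lemma
\ref{dist}(a). To see that $Ric(\hat g)\ge0$, fix $x\in\Omega$ and let
$\phi=\log v+d(x,\cdot)^4$ near $x$. Since $u_i\to\log v$ locally uniformly,
$u_i-\phi$ has local maxima at points $x_i\to x$. By \eqref{touch} and
\eqref{Ricu}, $Ric(g_\phi)\ge Ric(g_i)\ge0$ at $x_i$. Letting $i\to\infty$, we
obtain $Ric(\hat g)=Ric(g_\phi)\ge0$ at $x$.

By Proposition \ref{capacity} and the equality case of (A), $(\Omega,\hat g)$ is
isometric to $\mathbf{R}^n$. As $\Sigma$ is a point, $M$ is the one-point
compactification of $\mathbf{R}^n$, and so is simply connected. The Weyl tensor
of $g$ (the Cotton tensor if $n=3$) vanishes on $\Omega$, and by continuity on
$M$. So $g$ is locally conformally flat, and by (C) it is conformally equivalent
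to the round sphere. This proves Theorem \ref{Harnack}, and with it Theorems
\ref{Main2} and \ref{Main}.
\end{proof}

\begin{remark}
The strict inequality $\mu<1/(n-2)$ enters the proof of Theorem \ref{Harnack}
only through Lemma \ref{holder}. Once the limit $v$ and the bound \eqref{decay}
are available, the argument uses only $Ric(g_i)\ge0$.
\end{remark}

\begin{thebibliography}{GVW03}

\bibitem[Cha93]{Cha93}
I.~Chavel, \emph{Riemannian geometry---a modern introduction}, Cambridge
University Press, Cambridge, 1993.

\bibitem[Che05]{Che05}
S.-Y.~S. Chen, \emph{Local estimates for some fully nonlinear elliptic
equations}, Int. Math. Res. Not. (2005), 3403--3425.

\bibitem[CNS85]{CNS85}
L.~Caffarelli, L.~Nirenberg, and J.~Spruck, \emph{The Dirichlet problem for
nonlinear second-order elliptic equations. III}, Acta Math. \textbf{155} (1985),
261--301.

\bibitem[GT83]{GT83}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of
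second order}, second ed., Springer-Verlag, Berlin, 1983.

\bibitem[GV06]{GV06}
M.~J. Gursky and J.~A. Viaclovsky, \emph{Convexity and singularities of
curvature equations in conformal geometry}, Int. Math. Res. Not. (2006),
arXiv:math/0504066.

\bibitem[GV07]{GV07}
M.~J. Gursky and J.~A. Viaclovsky, \emph{Prescribing symmetric functions of the
eigenvalues of the Ricci tensor}, Ann. of Math. (2) \textbf{166} (2007),
475--531.

\bibitem[GVW03]{GVW03}
P.~Guan, J.~Viaclovsky, and G.~Wang, \emph{Some properties of the Schouten
tensor and applications to conformal geometry}, Trans. Amer. Math. Soc.
\textbf{355} (2003), 925--933.

\bibitem[GW03]{GW03}
P.~Guan and G.~Wang, \emph{Local estimates for a class of fully nonlinear
equations arising from conformal geometry}, Int. Math. Res. Not. (2003),
1413--1432.

\bibitem[Kui49]{Kui49}
N.~H. Kuiper, \emph{On conformally-flat spaces in the large}, Ann. of Math. (2)
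\textbf{50} (1949), 916--924.

\bibitem[Lai26]{Lai26}
M.~Lai, \emph{A note on $\sigma_k$ maximal conformal volume}, arXiv:2610.33986.

\bibitem[LN14]{LN14}
Y.~Y. Li and L.~Nguyen, \emph{A compactness theorem for a fully nonlinear Yamabe
problem under a lower Ricci curvature bound}, J. Funct. Anal. \textbf{266}
(2014), arXiv:1212.0460.

\bibitem[LN23]{LN23}
Y.~Y. Li and L.~Nguyen, \emph{Existence and uniqueness of Green's functions to
nonlinear Yamabe problems}, Comm. Pure Appl. Math. \textbf{76} (2023),
arXiv:2001.00993.

\bibitem[LS14]{LS14}
T.~Liimatainen and M.~Salo, \emph{$n$-harmonic coordinates and the regularity of
conformal mappings}, Math. Res. Lett. \textbf{21} (2014), arXiv:1209.1285.

\bibitem[Ma26]{Ma26}
S.~Ma, \emph{Cohn-Vossen theory for locally conformally flat manifolds},
arXiv:2606.13979.

\bibitem[MQ18]{MQ18}
S.~Ma and J.~Qing, \emph{On $n$-superharmonic functions and some geometric
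applications}, arXiv:1810.10561.

\bibitem[Pet98]{Pet98}
P.~Petersen, \emph{Riemannian geometry}, Springer-Verlag, New York, 1998.

\bibitem[Tol84]{Tol84}
P.~Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic
equations}, J. Differential Equations \textbf{51} (1984), 126--150.

\bibitem[TW09]{TW09}
N.~S. Trudinger and X.-J. Wang, \emph{On Harnack inequalities and singularities
of admissible metrics in the Yamabe problem}, Calc. Var. Partial Differential
Equations \textbf{35} (2009), 317--338.

\bibitem[Via00]{Via00}
J.~A. Viaclovsky, \emph{Conformal geometry, contact geometry, and the calculus
of variations}, Duke Math. J. \textbf{101} (2000), 283--316.

\bibitem[ZK96]{ZK96}
V.~A. Zorich and V.~M. Kesel'man, \emph{On the conformal type of a Riemannian
manifold}, Funct. Anal. Appl. \textbf{30} (1996), 106--117.

\end{thebibliography}
\end{document}
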